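\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,booktabs,url}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}[definition]{Problem}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ve}{\varepsilon}
\newcommand{\alt}{\mathrm{alt}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\allowdisplaybreaks

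\begin{document}

\title[Special Malcev Algebras]{Finite-Dimensional Envelopes and Quasi-Identities of Special Malcev Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the analogue of the Ado--Iwasawa theorem for special Malcev algebras.
Over a field of characteristic $\ne 2, 3$, a finite-dimensional Malcev algebra which embeds in the commutator algebra of an alternative algebra also embeds in that of a finite-dimensional one.
This solves a problem of Bremner and Tvalavadze.
More generally, the universal alternative envelope of every finite-dimensional Malcev algebra is residually finite-dimensional.
It follows that speciality is decidable for finite-dimensional Malcev algebras over $\mathbb{Q}$.
We also construct, for every $m$, a finite-dimensional nilpotent Malcev algebra which is not special although all its $m$-generated subalgebras are special.
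Hence no set of quasi-identities in finitely many variables defines the special Malcev algebras.
Both results come from marking one argument in the identities which relate the commutator to the Jordan product.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Malcev algebras and their alternative envelopes}

A Malcev algebra is an anticommutative algebra satisfying
\[
J(a,b,[a,c]) \equiv [J(a,b,c),a],
\qquad
J(a,b,c) = [[a,b],c] + [[b,c],a] + [[c,a],b].
\]
Every alternative algebra $A$ becomes a Malcev algebra $A^-$ under the commutator \cite{Malcev}.
A Malcev algebra is \emph{special} if it embeds in some $A^-$.

For Lie algebras, two classical theorems settle the questions of embedding.
By the Poincar\'e--Birkhoff--Witt (PBW) theorem, the defining identities already characterize the subalgebras of commutator algebras of associative algebras.
By the Ado--Iwasawa theorem, a finite-dimensional Lie algebra has a finite-dimensional associative envelope.

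In this paper we determine what becomes of these two theorems for special Malcev algebras.
The second holds in full (Theorem \ref{ado}).
The first cannot be repaired by adding finitely many identities or quasi-identities, or even infinitely many in a bounded number of variables (Theorem \ref{rank}).
See Table \ref{comparison}.

\begin{table}[ht]
\small
\begin{tabular}{l|l|l}
\toprule
& \textbf{Lie algebras} & \textbf{Malcev algebras} \\
\midrule
Every algebra is special & yes, PBW & no, announced in \cite{BFSS} \\
\midrule
Speciality is defined by quasi-identities & yes, PBW & \textbf{no}, Theorem \ref{rank} \\
in finitely many variables & & \\
\midrule
A finite-dimensional special algebra & yes, Ado and Iwasawa & \textbf{yes}, Theorem \ref{ado} \\
has a finite-dimensional envelope & & \\
\midrule
Its universal envelope is & yes, \cite{HC}, \cite{Jacobson} & \textbf{yes}, Theorem \ref{ado} \\
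residually finite-dimensional & & \\
\bottomrule
\end{tabular}
\medskip
\caption{Associative envelopes of Lie algebras and alternative envelopes of Malcev algebras}
\label{comparison}
\end{table}

\subsection{Overview of methods}

\subsubsection{Two operations and one marked argument}

Our method resembles the one by which Bagherzadeh, Bremner and Madariaga \cite{BBM} study Jordan trialgebras.
They treat two derived operations together, through the kernel of the map which expands both into the original products.
They compare this kernel with the identities obtained by marking leaves of tree monomials, and they separate the calculation into isotypic components for the symmetric group.

We work with the commutator and the Jordan product of an alternative algebra.
We use three elements of the kernel of the expansion map, of arities 3, 3 and 5, and we mark a single leaf.
(Marking one leaf in the Malcev identity gives Malcev dialgebras \cite{BPS}.)
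The two relations of arity 3 then say that an envelope is a module over a finite-dimensional Lie algebra.
The relation of arity 5 bounds the submodule generated by the Jacobians, which leads to Theorem \ref{ado}.
For Theorem \ref{rank} we reduce a question of arity 7 to the sign component of the $S_4$-module of polynomials of arity 5 with one marked argument.
That component is spanned by eight elements, so no computer calculation is needed.

\subsubsection{Terminology and notation}

The base field $\F$ has characteristic $\ne 2, 3$.
Identities are written with the symbol $\equiv$.
In an alternative algebra we put
\[
[a,b] = ab - ba, \qquad a \circ b = ab + ba, \qquad (a,b,c) = (ab)c - a(bc),
\]
and we write $L_a$, $R_a$ for left and right multiplication.
For a Malcev algebra $M$, the span $J(M)$ of the Jacobians is an ideal \cite{Sagle}.
An algebra (resp.\ module) is \emph{residually finite-dimensional} if its ideals (resp.\ submodules) of finite codimension intersect in 0.
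We use without comment the basic theory of a finite-dimensional Lie algebra $\g$: the theorems of Lie, Levi, Weyl and PBW, and the fact that $U(\g)$ is Noetherian \cite{Dixmier}.

\subsection{The results in context}

Speciality has been proved for semiprime Malcev algebras \cite{Filippov}, metabelian Malcev algebras \cite{Pchelintsev}, Malcev superalgebras on one odd generator \cite{SZ}, and the free Malcev algebra of rank three \cite{Kornev}.
P\'erez-Izquierdo and Shestakov \cite{PS} proved analogues of the PBW and Ado--Iwasawa theorems for all Malcev algebras, but their envelopes need not be alternative.
Bremner and Tvalavadze \cite[\S8]{BT} therefore asked whether every finite-dimensional special Malcev algebra has a finite-dimensional alternative envelope.
They left this open even for a family of solvable algebras of dimension 5.
Theorem \ref{ado} answers their question.

Buchnev, Filippov, Shestakov and Sverchkov have announced a Malcev algebra which is not special \cite{BFSS}, and we do not claim that existence statement as new.
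We have seen neither their example nor a proof.
We also need an example of a particular kind, a quotient of a special nilpotent algebra, so we construct one in Proposition \ref{seed}.
Theorem \ref{rank} goes beyond any single example, since it excludes every description of speciality by quasi-identities in boundedly many variables.
The corresponding result for Jordan algebras is due to Sverchkov \cite{Sverchkov}.

\section{Preliminaries on alternative envelopes}

\subsection{Relations of arity 3 and 5}

In any anticommutative algebra we write
\[
T(u,v,w) = 2[[w,u],v] - [[u,v],w] - [[v,w],u] = 3[v,[u,w]] - J(u,v,w).
\]
The next lemma is classical; see \cite{BK}, \cite{ZSSS}.

\begin{lemma}
\label{relations}
Every alternative algebra satisfies $J(a,b,c) \equiv 6(a,b,c)$ and
\begin{align}
& [a, b \circ c] \equiv [a,b] \circ c + b \circ [a,c], \label{der} \\
& 3 (u \circ v) \circ w - 3 u \circ (v \circ w) \equiv T(u,v,w), \label{triple} \\
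& [a,b] \circ J(a,b,c) \equiv 0. \label{five}
\end{align}
\end{lemma}

\begin{proof}
The identities of arity 3 follow by expansion, since the associator is alternating.
For \eqref{triple} the expansion gives
$(u \circ v) \circ w - u \circ (v \circ w) = [v,[u,w]] - 2(u,v,w)$.

For \eqref{five} we use two forms of the Moufang identities \cite[Ch.~2]{ZSSS}:
\[
(x,xy,z) \equiv (x,y,z)x, \qquad (x,yx,z) \equiv x(x,y,z).
\]
Put $d = (x,y,z)$.
The second identity gives $(y,xy,z) = -yd$, and the first linearizes to
\[
(x,wy,z) + (w,xy,z) \equiv dw + (w,y,z)x.
\]
Setting $w = y$ gives $(x,y^2,z) = dy + yd$.
Setting $w = xy$ gives $(x,y^2,z)x = d(xy) + (yd)x$.
Hence $(dy)x = d(xy)$, and by symmetry $(dx)y = d(yx)$.
Thus $(d,x,y) = -d[x,y]$.
The same identity in the opposite algebra reads $(d,x,y) = [x,y]d$.
Therefore $[x,y] \circ d = 0$.
\end{proof}

The linearization of \eqref{five} is
\begin{equation}
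\label{fivelinear}
\begin{aligned}
& [a,b] \circ J(a',b',c) + [a',b] \circ J(a,b',c) \\
& \qquad + [a,b'] \circ J(a',b,c) + [a',b'] \circ J(a,b,c) \equiv 0.
\end{aligned}
\end{equation}

\subsection{Marking one argument}

\begin{definition}
An \textbf{envelope} of a Malcev algebra $M$ is a unital alternative algebra $A$ such that $M$ is a subalgebra of $A^-$ and generates $A$ as a unital algebra.
The \textbf{universal envelope} $A(M)$ is the free unital alternative algebra on the vector space $M$, modulo the relations $ab - ba = [a,b]$ for $a, b \in M$.
It is an envelope of the image of $M$, and $M$ is special if and only if $M \to A(M)$ is injective.
\end{definition}

We write $\ad_a = L_a - R_a$ and $j_a = L_a + R_a$.
Marking $c$ in \eqref{der} and $v$ in \eqref{triple} produces relations between operators on the marked argument:
\begin{equation}
\label{operators}
[\ad_a, j_b] = j_{[a,b]}, \qquad 3[j_a,j_b] = 2\ad_{[a,b]} + [\ad_a,\ad_b].
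\end{equation}

\begin{lemma}
\label{envelope}
Let $A$ be an envelope of $M$.
\begin{enumerate}
\item $A$ is generated by $1$ and $M$ under the Jordan product.
\item A subspace of $A$ which is stable under $\ad_a$ and $j_a$ for all $a \in M$ is an ideal.
\item If $z \in M$ and $[z,M] = 0$, then $z$ is in the center of $A$.
\item The quotient of $A$ by the ideal generated by $J(M)$ is associative.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)
Let $B$ be the Jordan subalgebra generated by $1$ and $M$.
By \eqref{der} we have $[M,B] \subseteq B$.
For $b \in B$, the Jordan derivation $\ad_b$ therefore maps $M$ into $B$, and hence $B$ into $B$.
So $B$ is closed under both operations, and $B = A$.

(2)
The alternative laws give $L_{x \circ y} = L_x L_y + L_y L_x$, and likewise for $R$.
By (1), every $L_x$ (resp.\ $R_x$) is a polynomial in the operators $L_a$ (resp.\ $R_a$) with $a \in M$.

(3)
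By (1) and \eqref{der} we have $[z,A] = 0$.
Then $6(z,x,y) = J(z,x,y) = 0$ for all $x, y \in A$.

(4)
We may assume $J(M) = 0$.
For $a, b \in M$ the operator $J(a,b,-) = \ad_{[a,b]} - [\ad_a,\ad_b]$ is a Jordan derivation which vanishes on $M$, so it is 0.
Hence $L_a$ commutes with $R_b$.
By the proof of (2), every $L_x$ commutes with every $R_y$.
\end{proof}

\begin{definition}
For an envelope $A$ of $M$, let $\fk \subseteq \End(A)$ be the Lie algebra generated by the operators $\ad_a$ with $a \in M$.
We put
\[
\fp = j(M), \qquad \g = \fk + \fp, \qquad K = [M,M], \qquad \g_1 = \fk + j(K).
\]
\end{definition}

\begin{lemma}
\label{liealgebra}
If $\dim M < \infty$, then $\g = \fk \oplus \fp$ is a finite-dimensional $\mathbb{Z}/2$-graded Lie algebra, and $[\g,\g] \subseteq \g_1$.
The ideals of $A$ are exactly its $\g$-submodules, and $A = U(\g) 1$.
\end{lemma}

\begin{proof}
Every $\delta \in \fk$ is a Jordan derivation with $\delta(M) \subseteq K$.
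It is determined by its restriction to $M$, so $\dim \fk < \infty$.
We have $[\delta,j_a] = j_{\delta(a)}$, and $[\fp,\fp] \subseteq \fk$ by \eqref{operators}.
The sum is direct, and $a \mapsto j_a$ is injective, because $\delta(1) = 0$ and $j_a(1) = 2a$.
The last statement follows from Lemma \ref{envelope}(2).
\end{proof}

\section{Finite-dimensional envelopes}

In this section we prove our first main result.

\begin{theorem}
\label{ado}
Let $M$ be a finite-dimensional Malcev algebra over a field of characteristic $\ne 2, 3$.
Then $A(M)$ is residually finite-dimensional.
In particular, if $M$ is special then it has a finite-dimensional alternative envelope.
\end{theorem}

The second statement follows from the first.
Indeed, the ideals of finite codimension are closed under finite intersections, so one of them meets the finite-dimensional subspace $M$ in 0.

Replacing $M$ by its image does not change $A = A(M)$, so we assume that $M \subseteq A$.
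By Lemma \ref{liealgebra}, we must show that the cyclic $\g$-module $A$ is residually finite-dimensional.

\subsection{Positive characteristic}

\begin{lemma}
\label{krull}
Let $Q$ be an associative algebra which is a finite module over a finitely generated central subalgebra $Q_0$.
Then every finitely generated $Q$-module $Y$ is residually finite-dimensional.
\end{lemma}

\begin{proof}
Let $0 \ne y \in Y$, and let $\mathfrak{m}$ be a maximal ideal of $Q_0$ containing the annihilator of $y$.
By Krull's intersection theorem, $y \notin \mathfrak{m}^n Y$ for some $n$.
This is a $Q$-submodule, and it has finite codimension by the Nullstellensatz.
\end{proof}

In positive characteristic, the enveloping algebra of any finite-dimensional Lie algebra is a finite module over a finitely generated central subalgebra \cite{Jacobson}.
So Lemma \ref{krull} with $Q = U(\g)$ proves Theorem \ref{ado} in this case.

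\subsection{Characteristic 0: the ideal generated by the Jacobians}

For the rest of the proof, $\F$ has characteristic 0.
Let $\fr$ be the radical of $\g$, let $\fs$ be a Levi subalgebra, and let $\fn = [\g,\fr]$, a nilpotent ideal.
Both $\fs$ and $\fn$ lie in $\g_1$.
We write $\fn^i$ for the span in $U(\g)$ of the products of $i$ elements of $\fn$; thus $\fn^i U(\g) = U(\g) \fn^i$.
We put
\[
X = U(\g_1) J(M), \qquad D = U(\g) J(M) = U(\fr) X.
\]
Then $D$ is the ideal of $A$ generated by $J(M)$.

The conclusions of Lemmas \ref{finite} and \ref{nilpotent} below are unaffected by extension of scalars.
In the next three lemmas we therefore assume that $\F$ is algebraically closed.
The first of them isolates our use of the relation of arity 5.

\begin{lemma}
\label{density}
Let $Y$ be a finite-dimensional vector space.
Let $\iota\colon J(M) \to Y$ and $\tau\colon K \to \End(Y)$ be linear maps such that
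$\tau([a,b]) \, \iota(J(a,b,c)) = 0$ for all $a, b, c \in M$.
If $\iota \ne 0$, then $\tau([a,b])$ is singular for all $a, b \in M$.
\end{lemma}

\begin{proof}
Otherwise $\tau([a,b])$ is invertible for all $(a,b)$ in a Zariski dense subset of $M \times M$.
Then $\iota(J(a,b,c)) = 0$ on this subset, and hence everywhere.
\end{proof}

\begin{lemma}
\label{finite}
The $\g_1$-module $X$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $X_n$ be the span of the elements $j_{u_1} \cdots j_{u_i} v$ with $i \le n$, $u_1, \dots, u_i \in K$ and $v \in J(M)$.
Each $X_n$ is stable under $\fk$, so $X = \bigcup_n X_n$.
Since $[j_u,j_{u'}] \in \fk$, the associated graded space $\mathrm{gr}\,X$ is a $\Sym(K)$-module generated by $X_0 = J(M)$.

Suppose that $\mathrm{gr}\,X$ is infinite-dimensional.
Then its support contains a nonzero $\chi \in K^*$.
So it has a nonzero quotient $Y$, spanned by the image of $J(M)$, on which each $u \in K$ acts as the scalar $\chi(u)$.
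By \eqref{five} and Lemma \ref{density}, we have $\chi([a,b]) = 0$ for all $a, b \in M$.
Hence $\chi = 0$, a contradiction.
\end{proof}

\begin{lemma}
\label{nilpotent}
There exists $k$ such that $\fn^k D = 0$.
\end{lemma}

\begin{proof}
Since $D = U(\g)X$, it suffices to show that 0 is the only weight of $\fn$ on $X$.
The generalized weight spaces are $\g_1$-submodules, because $\fn$ acts nilpotently on $\g_1$.
So for each weight $\lambda$ there is a simple quotient $Y$ of $X$ whose only weight is $\lambda$.
By Lie's theorem, the ideal $\fn$ acts on $Y$ by the scalars $\lambda$.
The image of $J(M)$ generates $Y$, so it is nonzero.

The ideals $\fr$ and $\fn$ are invariant under automorphisms of $\g$, and hence are graded.
We consider the two components of $\fn$ separately.

Let $\delta \in \fn \cap \fk$.
Its adjoint action on $\fp$ is nilpotent, and $[\delta,j_a] = j_{\delta(a)}$, so $\delta$ is nilpotent on $J(M)$.
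Hence $\lambda(\delta) = 0$.

Since $\fn \cap \fp \subseteq j(K)$, it remains to show that $j_{[a,b]}$ has trace 0 on $Y$ for all $a, b \in M$.
We have $\g = \fr + \g_1$ with both summands graded.
So $b = b' + b''$ with $j_{b'} \in \fr$ and $j_{b''} \in \g_1$.
The element $j_{[a,b'']} = [\ad_a,j_{b''}]$ is a commutator in $\g_1$, and so has trace 0.
The element $j_{[a,b']} = [\ad_a,j_{b'}]$ lies in $\fn$, and so acts as a scalar.
This scalar is 0 by \eqref{five} and Lemma \ref{density}.
\end{proof}

\begin{definition}
An $\fs$-module is \textbf{bounded} if it is annihilated by an ideal of finite codimension in $U(\fs)$.
Equivalently, it is a direct sum of finite-dimensional simple modules from finitely many isomorphism classes.
\end{definition}

If $Y$ and $Y'$ are bounded then so are $Y \otimes Y'$ and $\Hom(Y,Y')$.
For the latter, note that it is a direct product of copies of finitely many bounded modules $Y_i^* \otimes Y'$ with $Y_i$ simple.

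\begin{lemma}
\label{bounded}
The $\fs$-modules $U(\fr)/\fn^n U(\fr)$, with the adjoint action, are bounded for all $n$.
So is $D$.
\end{lemma}

\begin{proof}
The adjoint action is locally finite.
The layer $\fn^i U(\fr) / \fn^{i+1} U(\fr)$ is a quotient of $\fn^{\otimes i} \otimes U(\fr/\fn)$, and $\fs$ acts trivially on $\fr/\fn$.
This proves the first statement.
By Lemma \ref{nilpotent}, $D$ is a quotient of $( U(\fr)/\fn^k U(\fr) ) \otimes X$, which is bounded by Lemma \ref{finite}.
\end{proof}

\begin{lemma}
\label{residual}
Let $Y$ be a finitely generated $\g$-module which is bounded over $\fs$ and satisfies $\fn^n Y = 0$.
Then $Y$ is residually finite-dimensional.
\end{lemma}

\begin{proof}
Let $0 \ne y \in Y$.
Factor out a submodule which is maximal among those not containing $y$.
We may thus assume that $y$ lies in every nonzero submodule, and we must show that $\dim Y < \infty$.

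Let $Y_i$ be the submodule of elements annihilated by $\fn^i$.
Then $Y_1$ is a nonzero finitely generated module over $\g/\fn = \fs \oplus \fr/\fn$.
The summand $\fr/\fn$ is central and $U(\fs)$ acts through a finite-dimensional algebra, so Lemma \ref{krull} applies.
It gives a submodule of finite codimension in $Y_1$ which does not contain $y$.
That submodule is 0, so $\dim Y_1 < \infty$.
The action of $\fn$ embeds $Y_{i+1}/Y_1$ in $\Hom(\fn,Y_i)$.
By induction, $Y = Y_n$ is finite-dimensional.
\end{proof}

\subsection{Characteristic 0: the whole envelope}

Let $\fl = M/J(M)$, a Lie algebra.
Lemma \ref{envelope}(4) and the universal properties of $A(M)$ and $U(\fl)$ give $A/D = U(\fl)$.
Residual finite-dimensionality does not pass to extensions in general, so we must separate $D$ from this quotient.

\begin{proposition}
\label{separate}
There is an ideal $I$ of $A$ such that $I \cap D = 0$ and the $\g$-module $A/I$ satisfies the hypotheses of Lemma \ref{residual}.
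\end{proposition}

\begin{proof}
\emph{Step 1: $\fn^n A \cap D = 0$ for some $n$.}
This is an instance of the Artin--Rees property of nilpotent ideals (compare \cite{McConnell}), and we include the argument.
Let $\fn_1 = \fn$ and $\fn_{i+1} = [\fn,\fn_i]$.
The graded Lie algebra
\[
\widetilde{\g} = \g \oplus \fn_1 t \oplus \fn_2 t^2 \oplus \cdots
\]
is finite-dimensional, and $\bigoplus_{i \ge 0} (\fn^i A) t^i$ is a cyclic $\widetilde{\g}$-module.
Its submodule $\bigoplus_{i \ge 0} (\fn^i A \cap D) t^i$ is therefore generated in degrees $\le m$ for some $m$.
An element of degree $i$ in $U(\widetilde{\g})$ acts as an element of $\fn^i U(\g) t^i$.
With $k$ as in Lemma \ref{nilpotent} and $n = m + k$, we get $\fn^n A \cap D \subseteq \fn^k D = 0$.
We put $B = A/\fn^n A$ and regard $D$ as a submodule of $B$.

\emph{Step 2: for a suitable Levi subalgebra $\fs$, the submodule $D$ has an $\fs$-stable complement in $B$.}
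Let $\fl = \fl_s \oplus \fl_r$ be a Levi decomposition with radical $\fl_r$, and let $\mathfrak{u} = [\fl,\fl_r]$.
The image of $\g$ in $\End(U(\fl))$ is $L(\fl) + R(\fl)$, a quotient of $\fl \oplus \fl$.
It has the Levi subalgebra $L(\fl_s) \oplus R(\fl_s)$, and the image of $\fn$ is $L(\mathfrak{u}) + R(\mathfrak{u})$.
By PBW,
\[
B/D = U(\fl)/\mathfrak{u}^n U(\fl) = U(\fl_s) \otimes W,
\qquad
W = U(\fl_r)/\mathfrak{u}^n U(\fl_r).
\]
Take for $\fs$ a Levi subalgebra of the preimage of $L(\fl_s) \oplus R(\fl_s)$ in $\g$.
This preimage and $\fr$ together span $\g$, so $\fs$ is a Levi subalgebra of $\g$.
It maps onto $L(\fl_s) \oplus R(\fl_s)$.

Let $\fh \subseteq \fs$ be the preimage of $\{ L_a - R_a \mid a \in \fl_s \}$.
Then $\fh$ is semisimple, and $W$ is a locally finite $\fh$-submodule of $B/D$.
As a vector space $\fs = \fs' \oplus \fh$, where $\fs'$ is an ideal of $\fs$ mapping isomorphically onto $L(\fl_s)$.
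By PBW again, the natural map
\[
U(\fs) \otimes_{U(\fh)} W \longrightarrow B/D
\]
is an isomorphism.

The preimage of $W$ in $B$ is an extension of the locally finite $\fh$-module $W$ by the locally finite $\fh$-module $D$.
It is locally finite, since $U(\fh)$ is Noetherian, and so it is semisimple by Weyl's theorem.
Hence $W$ lifts to $B$ as an $\fh$-module.
This lifting induces an $\fs$-linear section of $B \to B/D$.
We obtain an $\fs$-linear projection $\pi\colon B \to D$.

\emph{Step 3: the ideal $I$.}
Consider the linear map
\[
\Phi\colon B \longrightarrow \Hom\big( U(\fr)/\fn^n U(\fr), D \big),
\qquad
\Phi(b)(u) = \pi(ub).
\]
It is $\fs$-linear, because $s\pi(ub) - \pi([s,u]b) = \pi(usb)$ for $s \in \fs$.
Since $U(\g) = U(\fs)U(\fr)$, its kernel is $\{ b \mid \pi(U(\g)b) = 0 \}$.
This is a $\g$-submodule which meets $D$ in 0.
By Lemma \ref{bounded}, $B/\ker\Phi$ is bounded.
We take for $I$ the preimage of $\ker\Phi$ in $A$.
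\end{proof}

\begin{proof}[Proof of Theorem \ref{ado} in characteristic 0]
By Proposition \ref{separate}, $A$ embeds in $A/I \times U(\fl)$.
The first factor is residually finite-dimensional by Lemmas \ref{residual} and \ref{liealgebra}.
For the second we use Harish-Chandra's theorem \cite{HC}, \cite[\S2.5]{Dixmier}: in characteristic 0, the finite-dimensional representations of a finite-dimensional Lie algebra separate the elements of its enveloping algebra.
\end{proof}

\subsection{An algorithm}

The following consequence uses the classical argument of McKinsey \cite{McKinsey}.

\begin{corollary}
There is an algorithm which decides, from the structure constants, whether a finite-dimensional Malcev algebra $M$ over $\mathbb{Q}$ is special.
\end{corollary}

\begin{proof}
Run two enumerations in parallel.
The first lists the elements of the ideal defining $A(M)$, and stops when it finds a nonzero element of $M$.
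The second lists the finite-dimensional alternative $\mathbb{Q}$-algebras $B$ together with the linear maps $M \to B$, and stops when it finds an embedding $M \to B^-$.
By Theorem \ref{ado}, exactly one of them stops.
\end{proof}

\section{Polynomials of arity 5 with a marked argument}

In this section we prove the following statement, which is the computational input for our second main result.

\begin{proposition}
\label{nopolynomial}
There is no multilinear anticommutative polynomial $P(x,y,a,b;v)$ such that every special Malcev algebra satisfies both the identity
\begin{equation}
\label{condone}
P(x,y,a,b;J(x,y,p)) \equiv T([x,y],J(x,y,p),[a,b])
\end{equation}
and, whenever $[a_1,a_2] = [b_1,b_2] = 0$, the equation
\begin{equation}
\label{condtwo}
P(x,y,a_2,b_2;J(a_1,b_1,q)) + P(x,y,a_1,b_1;J(a_2,b_2,q)) = 0.
\end{equation}
\end{proposition}

We suppose that $P$ exists and evaluate it in two special Malcev algebras, both defined over the algebraic closure of $\F$.

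\subsection{The sign component}

Let $P^{\alt}$ be the alternating sum of $P$ over the 24 permutations of its unmarked arguments, which we now call $a,b,c,d$.
Following the path from the root of a monomial to the marked leaf $v$, we can write the monomial as $\pm [m_1,[m_2,\dots,[m_r,v]\dots]]$.

\begin{definition}
For a composition $(k_1,\dots,k_r)$ of 4, we write $X_{k_1 \cdots k_r}$ for the alternating sum of the monomial in which $m_i$ is the right-normed bracket of the next $k_i$ letters from $a,b,c,d$.
For example,
\[
X_{211} = [[a,b],[c,[d,v]]]^{\alt}, \qquad X_{31} = [[a,[b,c]],[d,v]]^{\alt}.
\]
We use the same notation for compositions of 2 and 3.
\end{definition}

The alternating sum of $[[a,b],[c,d]]$ is 0.
Hence there are scalars $c_\alpha$, indexed by the eight compositions $\alpha$ of 4, such that
\begin{equation}
\label{eight}
P^{\alt} = \sum_\alpha c_\alpha X_\alpha.
\end{equation}
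The next two subsections compute the values recorded in Table \ref{values}.

\begin{table}[ht]
\small
\begin{tabular}{l|rrrrrrrr}
\toprule
& $X_{1111}$ & $X_{112}$ & $X_{121}$ & $X_{13}$ & $X_{22}$ & $X_{211}$ & $X_{31}$ & $X_{4}$ \\
\midrule
first value in $G^-$ & $24$ & $0$ & $0$ & $0$ & $0$ & $0$ & $0$ & $0$ \\
second value in $G^-$ & $6$ & $0$ & $0$ & $0$ & $0$ & $-12$ & $-12$ & $12$ \\
\midrule
coefficient of $\nu_1$ in $V$ & $-2$ & $2$ & $-1$ & $-3$ & $-2$ & $2$ & $3$ & $0$ \\
coefficient of $\nu_2$ in $V$ & $2$ & $1$ & $-2$ & $-3$ & $-4$ & $1$ & $3$ & $0$ \\
coefficient of $\nu_3$ in $V$ & $1$ & $-1$ & $-1$ & $0$ & $-2$ & $2$ & $3$ & $-3$ \\
\bottomrule
\end{tabular}
\medskip
\caption{Values of the sign component in two special Malcev algebras}
\label{values}
\end{table}

\subsection{An alternative algebra built from an exterior algebra}

The bimodules in the next definition are a rescaled Grassmann form of the superbimodule of Shestakov \cite{Shestakov}; see also \cite[\S2.3]{KS}.
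We join two copies by a pairing.

Let $E$ be a vector space with basis $\ve_1, \dots, \ve_6$.
Let $\Lambda$ be its exterior algebra, and let $\xi \mapsto \bar\xi$ be the antiautomorphism of $\Lambda$ fixing $E$.
We write $(\xi|\eta)$ for the component of degree 5 of $\bar\xi \eta$.
Since the antiautomorphism fixes $\Lambda^5$, we have
\[
(\xi|\eta) = (\eta|\xi), \qquad (\ve\xi|\eta) = (\xi|\ve\eta) \quad (\ve \in E).
\]
Let $\theta_0, \theta_1$ be the roots of $3\theta^2 - 3\theta + 1$, with subscripts read modulo 2.
Then
\[
\theta_0 + \theta_1 = 1, \qquad \theta_0 \theta_1 = \theta_0^2 + \theta_1^2 = \tfrac13.
\]

\begin{definition}
Let $G = E \oplus \Lambda' \oplus \Lambda'' \oplus Z$, where $\Lambda'$ and $\Lambda''$ are copies of $\Lambda$, and $Z$ is a copy of $\Lambda^5$.
For $\ve \in E$, $\xi \in \Lambda^k$ and $\eta \in \Lambda^l$ we set
\begin{alignat*}{2}
\ve \cdot \xi' &= \theta_k (\ve\xi)', &\qquad \xi' \cdot \ve &= -\theta_{k+1} (\ve\xi)', \\
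\ve \cdot \eta'' &= \theta_l (\ve\eta)'', &\qquad \eta'' \cdot \ve &= -\theta_{l+1} (\ve\eta)'', \\
\xi' \cdot \eta'' &= \theta_k (\xi|\eta) \in Z, &\qquad \eta'' \cdot \xi' &= -\theta_l (\xi|\eta) \in Z.
\end{alignat*}
All other products of the four summands are 0.
\end{definition}

\begin{lemma}
The algebra $G$ is alternative.
\end{lemma}

\begin{proof}
Only two kinds of associators can be nonzero.
For $\delta, \ve \in E$ we find
\[
(\delta,\ve,\xi') = (\xi',\delta,\ve) = -\theta_0\theta_1 (\delta\ve\xi)',
\qquad
(\delta,\xi',\ve) = (\theta_0^2 + \theta_1^2) (\delta\ve\xi)',
\]
and the same holds in $\Lambda''$.
The associators of $\ve, \xi', \eta''$ vanish unless $k + l = 4$.
In that case $\theta_k = \theta_l$, and with $\zeta = (\ve\xi|\eta) = (\xi|\ve\eta)$ we find
\begin{alignat*}{2}
(\ve,\xi',\eta'') = (\xi',\eta'',\ve) &= \theta_0\theta_1 \zeta,
&\qquad
(\eta'',\ve,\xi') &= (\theta_0^2 + \theta_1^2) \zeta,
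\\
(\ve,\eta'',\xi') = (\eta'',\xi',\ve) &= -\theta_0\theta_1 \zeta,
&\qquad
(\xi',\ve,\eta'') &= -(\theta_0^2 + \theta_1^2) \zeta.
\end{alignat*}
So the associator is alternating.
\end{proof}

Up to anticommutativity, the nonzero brackets in $G^-$ are
\[
[\ve,\xi'] = (\ve\xi)', \qquad [\ve,\eta''] = (\ve\eta)'', \qquad [\xi',\eta''] = (\xi|\eta).
\]
The linear map $\sigma$ which fixes $E$, exchanges $\xi'$ with $\xi''$, and negates $Z$ is an automorphism of $G^-$.
A monomial with arguments from $E \cup \Lambda' \cup \Lambda''$ can take a nonzero value in $Z$ only if exactly one argument lies in $\Lambda'$, exactly one lies in $\Lambda''$, and the outermost bracket separates these two.

\begin{lemma}
\label{exterior}
The coefficients in \eqref{eight} satisfy $c_{1111} = 0$ and $c_{211} + c_{31} - c_4 = 0$.
\end{lemma}

\begin{proof}
Let $\delta_1, \dots, \delta_4 \in E$ and $\xi \in \Lambda^2$.
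Inspecting each monomial, we see that there are constants $\kappa_0, \dots, \kappa_4$, depending only on $P$, with these properties:
\begin{itemize}
\item
$P(\delta_1,\delta_2,\delta_3,\delta_4;\xi'') = \kappa_0 (\delta_1\delta_2\delta_3\delta_4\xi)''$.
\item
If argument $r \le 4$ is $1'$, the other unmarked arguments are $\delta_1, \delta_2, \delta_3$ in this order, and $v = \xi''$, then $P$ takes the value $\kappa_r \delta_1\delta_2\delta_3\xi \in Z$.
\end{itemize}
Applying $\sigma$ shows that the second value changes sign when single and double primes are exchanged.
We also have $J(\delta,\ve,1'') = -2(\delta\ve)''$, and similarly for $1'$.

In \eqref{condtwo}, put $(a_1,b_1,a_2,b_2) = (\ve_1,\ve_2,\ve_3,\ve_4)$ and $q = 1''$.
Take $(x,y)$ to be $(\ve_5,\ve_6)$, $(1',\ve_5)$ and $(\ve_5,1')$ in turn.
Each time the two terms of \eqref{condtwo} are equal, because $\ve_1\ve_2$ commutes with $\ve_3\ve_4$.
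We obtain $\kappa_0 = \kappa_1 = \kappa_2 = 0$.

Next put $a_1 = a_2 = \ve_1 + 1'$, $b_1 = b_2 = \ve_2 + 1''$, $q = \ve_3$, $x = \ve_4$, $y = \ve_5$.
Then $J(a_i,b_i,q) = 2(\ve_1\ve_3)'' - 2(\ve_2\ve_3)'$.
The $Z$-component of each term of \eqref{condtwo} is
\[
2\kappa_3 \, \ve_4\ve_5\ve_2\ve_1\ve_3 + 2\kappa_4 \, \ve_4\ve_5\ve_1\ve_2\ve_3
= 2(\kappa_4 - \kappa_3) \, \omega,
\qquad
\omega = \ve_1\ve_2\ve_3\ve_4\ve_5.
\]
Hence $\kappa_3 = \kappa_4$.
It follows that
\begin{align*}
P^{\alt}(\ve_1,\ve_2,\ve_3,\ve_4;(\ve_5\ve_6)'') &= 24 \kappa_0 \, (\omega\ve_6)'' = 0, \\
P^{\alt}(1',\ve_1,\ve_2,\ve_3;(\ve_4\ve_5)'') &= 6 (\kappa_1 - \kappa_2 + \kappa_3 - \kappa_4) \, \omega = 0.
\end{align*}

We now make the same two substitutions in each $X_\alpha$.
Under the first, $X_{1111} = 24 (\omega\ve_6)''$, and the other $X_\alpha$ vanish because $[E,E] = 0$.
Under the second, a term is nonzero only if $1'$ occurs in $m_1$, in its innermost bracket if there is one, and every other $m_i$ is a single letter.
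So $X_{1111}$ has 6 nonzero terms, each equal to $\omega$.
Each of $X_{211}$, $X_{31}$, $X_4$ has 12 equal nonzero terms.
Including the sign of the permutation, these terms are respectively
\[
-(\ve_1|\ve_2\ve_3\ve_4\ve_5) = -\omega,
\qquad
(\ve_1\ve_2|\ve_3\ve_4\ve_5) = -\omega,
\qquad
-(\ve_1\ve_2\ve_3|\ve_4\ve_5) = \omega.
\]
The remaining $X_\alpha$ vanish.
This gives the first two rows of Table \ref{values}, and the lemma follows.
\end{proof}

\subsection{The imaginary octonions}

Let $V$ have orthonormal basis $e_1, \dots, e_7$.
In this subsection juxtaposition denotes the anticommutative cross product on $V$, for which $e_i e_j = e_k$ when $ijk$ is a cyclic permutation of one of
\[
123, \quad 145, \quad 167, \quad 246, \quad 275, \quad 374, \quad 365.
\]
The octonion algebra is spanned by $1$ and $V$, with product $u \cdot v = -\langle u,v \rangle + uv$.
The map $v \mapsto v/2$ embeds $V$ in its commutator algebra, so $V$ is special.
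The form $\langle ab,c \rangle$ is alternating, and $a(av) = \langle a,v \rangle a - \langle a,a \rangle v$.
Linearizing the last identity gives
\begin{equation}
\label{cross}
a(bv) + (ab)v = 2\langle a,v \rangle b - \langle b,v \rangle a - \langle a,b \rangle v.
\end{equation}
In $V$, identities \eqref{triple} and \eqref{five} become
\begin{equation}
\label{tripleV}
T(u,v,w) = 3\langle v,w \rangle u - 3\langle u,v \rangle w,
\qquad
\langle ab, J(a,b,c) \rangle = 0.
\end{equation}
We define four multilinear maps from $V^5$ to $V$:
\begin{alignat*}{2}
\nu_1 &= \big( \langle ab,v \rangle \, cd \big)^{\alt},
&\qquad
\nu_2 &= \big( \langle a,v \rangle \, b(cd) \big)^{\alt},
\\
\nu_3 &= \big( \langle b,cd \rangle \, av \big)^{\alt},
&\qquad
\nu_4 &= \big( \langle b(cd),v \rangle \, a \big)^{\alt}.
\end{alignat*}

\begin{lemma}
\label{determined}
On $V$ we have $P^{\alt} = 3\nu_1$.
\end{lemma}

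\begin{proof}
It suffices to prove that $P(x,y,a,b;v) = 3 \langle ab,v \rangle \, xy$.
For $v \in J(x,y,V)$ this follows from \eqref{condone} and \eqref{tripleV}.
For $v \in J(a,b,V)$ both sides vanish, by \eqref{tripleV} and by \eqref{condtwo} with $a_1 = a_2 = a$ and $b_1 = b_2 = b$.
The condition $J(x,y,V) + J(a,b,V) = V$ is Zariski open, so we need only one quadruple which satisfies it.

Let $x, y$ be orthogonal vectors of nonzero norm, and let $H$ be the span of $x, y, xy$.
By \eqref{cross}, $J(x,y,v) = 3(xy)v$ for $v \in H^\perp$.
Multiplication by $xy$ preserves $H^\perp$, and its square there is a nonzero scalar.
Hence $H^\perp \subseteq J(x,y,V)$.
For the pairs $(e_1,e_2)$ and $(e_4,e_2 + e_5)$, the spaces $H$ have bases
\[
e_1, \; e_2, \; e_3 \qquad \text{and} \qquad e_4, \; e_2 + e_5, \; e_1 - e_6.
\]
They intersect in 0, so their orthogonal complements span $V$.
\end{proof}

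\begin{lemma}
\label{octoniontable}
On $V$, each $X_\alpha$ is the linear combination of $\nu_1, \nu_2, \nu_3$ shown in Table \ref{values}.
\end{lemma}

\begin{proof}
Every expression in this proof is understood to be alternated over its unmarked letters.
Put $\mu_1 = \langle a,v \rangle bc$, $\mu_2 = \langle ab,v \rangle c$ and $\mu_3 = \langle a,bc \rangle v$.
From \eqref{cross} we obtain
\begin{align}
X_{11} &= -X_2 + 3\langle a,v \rangle b, \label{two} \\
X_{12} &= -X_3 + 2\mu_1 - \mu_2 - \mu_3, \notag \\
X_{21} &= X_3 - \mu_1 + 2\mu_2 - \mu_3. \notag
\end{align}
We can multiply \eqref{two} on the left by a new letter, or replace $v$ by $cv$.
This gives $X_{111} = -X_{12} - 3\mu_1 = -X_{21} - 3\mu_2$.
Solving these equations, we find
\begin{alignat*}{2}
X_3 &= 3\mu_1 - 3\mu_2, &\qquad X_{12} &= -\mu_1 + 2\mu_2 - \mu_3, \\
X_{21} &= 2\mu_1 - \mu_2 - \mu_3, &\qquad X_{111} &= -2\mu_1 - 2\mu_2 + \mu_3.
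\end{alignat*}
We raise the arity again in the same two ways:
\begin{itemize}
\item
Renaming $a,b,c$ as $b,c,d$ and multiplying on the left by $a$ sends $X_\alpha$ to $X_{1\alpha}$, and $(\mu_1,\mu_2,\mu_3)$ to $(-\nu_2,\nu_1,\nu_3)$.
\item
Replacing $v$ by $dv$ sends $X_\alpha$ to $X_{\alpha 1}$, and $(\mu_1,\mu_2,\mu_3)$ to $(\nu_1,-\nu_4,-\nu_3)$.
\end{itemize}
The first rule gives the first four columns.
Comparing the two expressions for $X_{1111}$ shows that $\nu_4 = \nu_2 + \nu_3$.
The second rule then gives $X_{211}$ and $X_{31}$.
Replacing $v$ by $(cd)v$ in \eqref{two} gives $X_{112} = -X_{22} - 3\nu_4$, which determines $X_{22}$.
Finally, setting $v = d$ in $X_{111}$ gives $a(b(cd)) = 3\langle a,bc \rangle d$, so $X_4 = -3\nu_3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nopolynomial}]
By \eqref{eight} and Lemma \ref{octoniontable}, on $V$ we have $P^{\alt} = \gamma_1\nu_1 + \gamma_2\nu_2 + \gamma_3\nu_3$, where
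\[
\gamma_1 - \gamma_2 + \gamma_3 = -3c_{1111} + 3(c_{211} + c_{31} - c_4).
\]
This is 0 by Lemma \ref{exterior}.
On the other hand, $P^{\alt} = 3\nu_1$ by Lemma \ref{determined}.
At $(e_4,e_5,e_6,e_7;e_1)$ we have $\nu_1 = 8e_1$ and $\nu_2 = \nu_3 = 0$, so $\gamma_1 = 3$.
At $(e_1,e_2,e_3,e_4;e_1)$ we have $\nu_2 = -6e_5$ and $\nu_3 = 6e_5$, so $\gamma_2 = \gamma_3$.
Thus $\gamma_1 - \gamma_2 + \gamma_3 = 3$, a contradiction.
\end{proof}

\section{Quasi-identities of special Malcev algebras}

In this section we prove our second main result.

\begin{theorem}
\label{rank}
Over a field of characteristic $\ne 2, 3$, for every $m \ge 1$ there is a finite-dimensional Malcev algebra $M_m$ with these properties:
\begin{enumerate}
\item $M_m$ is a quotient of a special algebra, and all products of $8$ elements of $M_m$ are $0$.
\item $M_m$ is not special.
\item Every subalgebra of $M_m$ generated by $m$ elements is special.
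\end{enumerate}
\end{theorem}

\subsection{A relation of degree 7}

We first find one nonspecial quotient of a special algebra, following the strategy which Cohn \cite{Cohn} introduced for Jordan algebras.

\begin{definition}
Let $C$ be the alternative algebra with generators $x$, $y$, $p_1$, $p_2$, $a_1$, $a_2$, $b_1$, $b_2$, $q$ and relations $[a_1,a_2] = [b_1,b_2] = 0$.
Let $\Sigma$ be the subalgebra of $C^-$ generated by these nine elements.
Let $I$ be the ideal of $\Sigma$ generated by
\[
f_i = J(x,y,p_i) - J(a_i,b_i,q) \qquad (i = 1, 2).
\]
We define an element of degree 7 in $\Sigma$ by
\[
t = T([x,y],J(x,y,p_1),[a_2,b_2]) + T([x,y],J(x,y,p_2),[a_1,b_1]).
\]
\end{definition}

\begin{lemma}
\label{dies}
If $A$ is alternative, then every homomorphism $\Sigma/I \to A^-$ sends $t$ to $0$.
\end{lemma}

\begin{proof}
We work with images in $A$, and put
\[
u = [x,y], \qquad v_i = J(x,y,p_i) = J(a_i,b_i,q), \qquad w_i = [a_i,b_i].
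\]
By \eqref{five} we have $u \circ v_i = 0$.
By \eqref{fivelinear} with $(a,a',b,b',c) = (a_1,b_2,b_1,a_2,q)$ we have $v_1 \circ w_2 + v_2 \circ w_1 = 0$.
Now \eqref{triple} gives
\[
\tfrac13 t = (u \circ v_1) \circ w_2 + (u \circ v_2) \circ w_1 - u \circ (v_1 \circ w_2 + v_2 \circ w_1) = 0.
\qedhere
\]
\end{proof}

\begin{lemma}
\label{survives}
We have $t \notin I$.
\end{lemma}

\begin{proof}
We grade $C$ by $\mathbb{Z}^7$.
The degrees $|x|, |y|, |a_1|, |a_2|, |b_1|, |b_2|$ and one more element $\rho$ form a basis, and we set
\[
|p_i| = \rho + |a_i| + |b_i|, \qquad |q| = \rho + |x| + |y|.
\]
Then $f_1$, $f_2$ and $t$ are homogeneous, and
\[
|t| - |f_1| = |x| + |y| + |a_2| + |b_2|,
\qquad
|t| - |f_2| = |x| + |y| + |a_1| + |b_1|.
\]
The ideal $I$ is spanned by the monomials in which one marked leaf is $f_1$ or $f_2$ and all other leaves are generators.
If $t \in I$, then comparing degrees gives
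\[
t = P_1(x,y,a_2,b_2;f_1) + P_2(x,y,a_1,b_1;f_2)
\]
for multilinear anticommutative polynomials $P_1$ and $P_2$.
Exchanging the subscripts 1 and 2 of the generators defines an automorphism of $C$ which fixes $t$.
So we may replace both $P_1$ and $P_2$ by $P = \frac12(P_1 + P_2)$.

The resulting equation holds for any nine elements of an alternative algebra which satisfy the two defining relations of $C$.
Setting $q = p_2 = a_1 = b_1 = 0$ gives \eqref{condone}.
Setting $p_1 = p_2 = 0$ gives \eqref{condtwo}.
This contradicts Proposition \ref{nopolynomial}.
\end{proof}

\begin{proposition}
\label{seed}
There exist a finite-dimensional special Malcev algebra $S$, in which all products of $8$ elements are $0$, and an element $z \in S$ such that $[z,S] = 0$ and $S/\F z$ is not special.
\end{proposition}

\begin{proof}
Let $\bar\Sigma$ and $\bar I$ be the images of $\Sigma$ and $I$ in the quotient of $C$ by its components of total degree $\ge 8$.
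Then $\bar\Sigma$ is finite-dimensional, nilpotent and special.
Since $I$ is homogeneous and $t$ has degree 7, Lemmas \ref{dies} and \ref{survives} show that $\bar\Sigma/\bar I$ is not special.

By nilpotence there is a chain of ideals $0 = I_0 \subset I_1 \subset \cdots \subset I_r = \bar I$ with $\dim I_{i+1}/I_i = 1$ and $[I_{i+1},\bar\Sigma] \subseteq I_i$.
Take the least $i$ for which $\bar\Sigma/I_{i+1}$ is not special.
Put $S = \bar\Sigma/I_i$, and let $z$ span $I_{i+1}/I_i$.
\end{proof}

\subsection{Central quotients}

The next lemma shows that an obstruction caused by setting $z = 0$ is already caused by the weaker relation $z \circ [S,S] = 0$.

\begin{lemma}
\label{central}
Let $S$ be a finite-dimensional Malcev algebra, and let $0 \ne z \in S$ satisfy $[z,S] = 0$.
If $S$ embeds in $B^-$ for an alternative algebra $B$ in which $z \circ [S,S] = 0$, then $S/\F z$ is special.
\end{lemma}

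\begin{proof}
Put $K = [S,S]$.
If $z \notin K$, then $S/\F z$ is isomorphic to any hyperplane of $S$ which contains $K$ but not $z$, and so is special.
Assume that $z \in K$.
Replace $B$ by the subalgebra generated by $S$, with a new unit adjoined.
Then $1$ and $z$ are linearly independent.
By Lemma \ref{envelope}(3), $z$ is central in $B$, and so $zK = 0$.

Write $s \mapsto \bar s$ for the map $S \to S/K$.
We embed $S$ in the commutator algebra of the alternative algebra $B \otimes \Sym(S/K)$ by
\[
\phi(s) = s \otimes 1 + 1 \otimes \bar s.
\]
Let $B'$ be the unital subalgebra generated by $\phi(S)$.
The element $\phi(z) = z \otimes 1$ is central, so $\phi(z)B'$ is an ideal of $B'$.
It suffices to prove that $\phi(z)B' \cap \phi(S) = \F\phi(z)$.

The annihilator of $\phi(z)$ in $B'$ is an ideal containing $\phi(K)$.
The quotient by this ideal is commutative and associative, by Lemma \ref{envelope}(3).
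Let $s_1, \dots, s_r$ be a basis of a complement of $K$ in $S$.
Every nonzero element of $\phi(z)B'$ then has the form
\[
\phi(z) \, f(\phi(s_1),\dots,\phi(s_r))
\]
for a nonzero commutative polynomial $f$, with any fixed ordering and bracketing of its monomials.

Let $d$ be the degree of $f$, and let $f_d$ be its leading form.
With respect to the grading of $\Sym(S/K)$, the component of degree $d$ of our element is $z \otimes f_d(\bar s_1,\dots,\bar s_r) \ne 0$.
But every component of positive degree of an element of $\phi(S)$ lies in $1 \otimes \Sym(S/K)$.
So if our element belongs to $\phi(S)$, then $d = 0$.
\end{proof}

\subsection{Relations which need many variables}

We force the relation $z \circ [S,S] = 0$ by identifying $z$ with a long sum of Jacobians in new variables.

\begin{definition}
Let $n = m + 1$, and let $W$ be the vector space with basis $r_i$, $g_{ij}$, $h_{ij}$ for $1 \le i, j \le n$.
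Let $N = W \oplus \Lambda^2 W \oplus \Lambda^3 W$ be the anticommutative algebra in which
\[
[w,w'] = w \wedge w', \qquad [\beta,w] = \beta \wedge w \qquad (w, w' \in W, \; \beta \in \Lambda^2 W),
\]
and the remaining brackets of homogeneous elements are 0.
We put
\[
c = \sum_{i,j} r_i \wedge g_{ij} \wedge h_{ij},
\qquad
M_m = (S \oplus N) / \F(z - c),
\]
where $S$ and $z$ are as in Proposition \ref{seed}.
\end{definition}

\begin{proof}[Proof of Theorem \ref{rank}]
(1)
Give $N$ the product $\frac12[-,-]$.
Its only nonzero associators of homogeneous elements are $(w,w',w'') = \frac12 w \wedge w' \wedge w''$.
So this product is alternative, and $N$ is special.
Hence $S \oplus N$ is special, and all products of 8 of its elements vanish.
The element $z - c$ annihilates $S \oplus N$, so it spans an ideal.

(2)
Suppose that $M_m \subseteq B^-$ with $B$ alternative.
Since $c \ne 0$, the algebra $S$ embeds in $M_m$.
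Apply \eqref{fivelinear} with $a, b \in S$ and with the other three arguments $w, w', w'' \in W$.
A Jacobian with arguments from both $S$ and $N$ is 0, so only one term remains:
\[
[a,b] \circ J(w,w',w'') = 0.
\]
Since $J(w,w',w'') = 3 w \wedge w' \wedge w''$, and $z = c$ in $M_m$, we get $z \circ [S,S] = 0$ in $B$.
By Lemma \ref{central}, $S/\F z$ is special.
This contradicts Proposition \ref{seed}.

(3)
Lift the $m$ generators to $S \oplus N$, and let $H$ be the subalgebra which the lifts generate.
Let $w_1, \dots, w_m$ be the $W$-components of the lifts.
The $N$-component of every element of $[H,H]$ lies in the ideal $\mathcal{I}$ of the exterior algebra of $W$ generated by $w_1, \dots, w_m$.

We claim that $c \notin \mathcal{I}$.
Since $n > m$, there is a nonzero $\psi \in W^*$ which vanishes on $w_1, \dots, w_m$ and on all $g_{ij}$ and $h_{ij}$.
Contraction with $\psi$ preserves $\mathcal{I}$ and sends $c$ to
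\[
\sum_{i,j} \psi(r_i) \, g_{ij} \wedge h_{ij}.
\]
This bivector has rank at least $2n$, whereas every bivector in $\mathcal{I}$ has rank at most $2m$.
This proves the claim.

Hence $z - c \notin [H,H]$.
Choose a subspace $H_0 \supseteq [H,H]$ which is complementary in $H$ to $H \cap \F(z - c)$.
Then $H_0$ is a subalgebra of the special algebra $S \oplus N$, and it maps isomorphically onto the given subalgebra of $M_m$.
\end{proof}

\begin{corollary}
The class of special Malcev algebras is not defined by any set of quasi-identities in finitely many variables, even within the class of finite-dimensional nilpotent algebras.
It is not defined among $\F$-algebras by any finite set of first-order sentences.
\end{corollary}

\begin{proof}
A universal sentence in $m$ variables which holds in all special Malcev algebras holds in every $m$-generated subalgebra of $M_m$, and hence in $M_m$.
This proves the first statement.
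The class is closed under subalgebras.
By the {\L}o\'s--Tarski theorem, a finite set of defining sentences could therefore be replaced by a single universal sentence, which we have just excluded.
\end{proof}

\section{Concluding remarks}

\subsection{The size of an envelope}

The proof of Theorem \ref{ado} uses Noetherian arguments and gives no explicit bound.

\begin{problem}
Find an explicit function $f$ such that every special Malcev algebra of dimension $n$ over a field of characteristic 0 has an envelope of dimension at most $f(n)$.
\end{problem}

\subsection{The degree of the obstructions}

The algebras $M_m$ need more and more variables to reveal that they are not special, but their index of nilpotence stays bounded.
This leaves room for a criterion which has bounded degree and allows sums of arbitrary length.
Lemma \ref{dies} suggests a candidate, since its proof multiplies instances of \eqref{five} by only one further element.

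\begin{problem}
Let $M$ be a Malcev algebra, and let $u_i = [a_i,b_i]$ and $v_i = J(a_i,b_i,c_i)$ for elements $a_i, b_i, c_i \in M$.
Suppose that for all such finite families, and all $w_i \in M$, the equation $\sum_i u_i v_i w_i = 0$ in $\Sym^3(M)$ implies
\[
\sum_i \big( T(u_i,v_i,w_i) + T(v_i,u_i,w_i) \big) = 0.
\]
Must $M$ be special?
\end{problem}

\end{document}
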